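\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ga}{\alpha}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tf}{\textsc{f}}
\newcommand{\tg}{\textsc{g}}
\newcommand{\tn}{\textsc{n}}

\begin{document}

\title[Critical points of the generalized Poland-Scheraga model]{The critical points of the generalized Poland-Scheraga model: how many, which ones and of what order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Poland-Scheraga model describes the binding of two DNA strands with length ratio $\gamma>1$ and loop exponent $1+\ga\ge 2$. Giacomin and Khatib showed that its free energy may have singularities inside the localized regime, and left open their number, their order and the nature of the tangential points. We settle these questions. A set $S\subset(0,\infty)$ is the set of localized critical points of some model with parameters $(\ga,\gamma)$ if and only if either $S$ is finite, or $\gamma(\ga-1)=1$ and $\sum_{h\in S}h^\gamma<\infty$. In particular, infinitely many transitions can accumulate at the denaturation point. We then find the exact order of every transition, and we give a necessary and sufficient condition for a tangential point to be critical. This condition depends on arithmetic properties of $\ga$.
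\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

\subsection{General overview}
In the Poland-Scheraga model \cite{cf:PS,cf:GB} two strands of equal length bind only at bases carrying the same index, and the free energy has a single singularity, the denaturation point. The generalized (gPS) model \cite{cf:GO,cf:NG} allows unequal strands and asymmetric loops. Neher and Gerland \cite{cf:NG} observed that a further transition may then take place while the strands are still bound: the surplus bases of the longer strand stop being shared among the loops and condense.

Giacomin and Khatib \cite{cf:GK} put the model on a rigorous footing by writing it as a pinning model for a two-dimensional renewal. They located the possible condensation points among the zeros of an explicit analytic function, and they exhibited models with up to two such transitions. Three questions remained.
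\begin{enumerate}
\item Can the number of these transitions exceed two, and must it be finite \cite[\S~1.8.2]{cf:GK}?
\item Which of the zeros are really critical points \cite[\S~1.6, \S~3.2]{cf:GK}?
\item What is the order of each transition \cite[\S~1.6, Remark~3.5]{cf:GK}?
\end{enumerate}
Later work has described the trajectories in the condensed phase \cite{cf:BGK1} and the effect of disorder \cite{cf:BGK2,cf:Leg,cf:BL}, but to our knowledge it has not addressed these questions. We answer all three, for every inter-arrival law considered in \cite{cf:GK}. Statements of \cite{cf:GK} are quoted with the numbering of the arXiv version.

\subsection{The gPS model}
An \emph{inter-arrival law with exponent $\ga\ge1$} is a function $K:\{2,3,\ldots\}\to(0,\infty)$ such that
\begin{equation}
\label{eq:K}
K(n)=\frac{L(n)}{n^{1+\ga}}\qquad\text{and}\qquad \sum_{n,m\ge1}K(n+m)=\sum_{t\ge2}(t-1)K(t)=1\,,
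\end{equation}
with $L(\cdot)$ slowly varying. We write $\bbN=\{1,2,\ldots\}$ and $\ga_2:=\min(\ga,2)$. For strands of lengths $N$ and $M$ and binding parameter $h\in\bbR$, the constrained partition function is
\begin{equation}
Z^c_{N,M,h}:=\sum_{\ell\ge1}\ \sum_{\substack{n_1+\cdots+n_\ell=N\\ m_1+\cdots+m_\ell=M}}\ \prod_{i=1}^\ell e^hK(n_i+m_i)\,,
\end{equation}
where $n_i,m_i\in\bbN$. The free energy $\tf_\gamma(h)$ is the limit of $N^{-1}\log Z^c_{N,M,h}$ when $N\to\infty$ and $M/N\to\gamma$. Allowing free ends does not change it \cite[Proposition~1.1]{cf:GK}, and by symmetry it is enough to consider $\gamma\ge1$.

We take from \cite[Propositions~2.2 and~3.1]{cf:GK} that the limit exists, that it vanishes for $h\le0$, and that for $h>0$
\begin{equation}
\label{eq:var}
\tf_\gamma(h)=\min\Big\{a+\gamma b:\ a,b\ge0,\ \sum_{n,m\ge1}K(n+m)e^{h-an-bm}\le1\Big\}\,.
\end{equation}
This is the only property of the model that our proofs use. Many results will be expressed through the convex function
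\begin{equation}
\label{eq:W}
W(v):=\sum_{t\ge2}K(t)\Big((1+v)^{1-t}-1+(t-1)v\Big)\,,\qquad v\ge0\,,
\end{equation}
and its Legendre transform $W^*(z):=\sup_{v\ge0}(zv-W(v))$. The latter vanishes for $z\le0$ and is positive and finite on $(0,1)$.

\subsection{The free energy and the localization transition}
The denaturation point is $h=0$. The critical points in the localized regime form the set
\begin{equation}
\cC_\gamma:=\{h>0:\ \tf_\gamma(\cdot)\text{ is not real analytic at }h\}\,.
\end{equation}
It is empty for $\gamma=1$. For $\gamma>1$, our main result says exactly which sets can occur.

\begin{theorem}
\label{th:main}
Fix $\ga\ge1$, $\gamma>1$ and $S\subset(0,\infty)$.
\begin{enumerate}
\item If $\gamma(\ga-1)\neq1$, there is an inter-arrival law with exponent $\ga$ for which $\cC_\gamma=S$ if and only if $S$ is finite.
\item If $\gamma(\ga-1)=1$, there is an inter-arrival law with exponent $\ga$ for which $\cC_\gamma=S$ if and only if
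\begin{equation}
\label{eq:sum}
\sum_{h\in S}h^\gamma<\infty\,.
\end{equation}
\end{enumerate}
\end{theorem}

The slowly varying function does not appear in \eqref{eq:sum}. The condition is necessary whatever $L(\cdot)$ is, and when it holds one can take $L(\cdot)$ asymptotically constant. In case (1), $L(\cdot)$ can be prescribed for large arguments, up to a constant factor. Theorem~\ref{th:zeros} below contains these refinements.

Theorem~\ref{th:main} also corrects the first assertion of \cite[Theorem~1.2]{cf:GK}, according to which $\tf_\gamma(\cdot)$ is always analytic on some interval $(0,h_{c,\gamma})$. That assertion is true if $\gamma(\ga-1)\ne1$. It can fail if $\gamma(\ga-1)=1$: for instance, there is a model with $\ga=3/2$, $\gamma=2$ and $\cC_\gamma=\{1,1/2,1/3,\ldots\}$.

The rest of \cite[Theorem~1.2]{cf:GK} gives the behavior of $\tf_\gamma(h)$ as $h\searrow0$. It is sharp for $\ga>1$, while for $\ga=1$ it only says that $\tf_\gamma(h)$ vanishes faster than every power. We complete this case too.

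\begin{proposition}
\label{th:alpha1}
For every $\ga\ge 1$ and $h>0$ we have $\tf_1(h)=2\log\big(1+(W')^{-1}(1-e^{-h})\big)$. If $\ga=1$ and $\gamma\ge1$ then
\begin{equation}
\label{eq:alpha1}
\lim_{h\searrow0}\frac{\tf_\gamma(h)}{\tf_1(h)}=\frac12\min\Big\{a_1+\gamma a_2:\ a_1,a_2\ge0,\ \int_0^1\log\big(sa_1+(1-s)a_2\big)\dd s\ge0\Big\}\,.
\end{equation}
\end{proposition}

\subsection{Transitions in the localized regime}
For $h>0$ let $\tn(h)>0$ be the solution of $\sum_{n,m}K(n+m)e^{h-n\tn(h)}=1$, and set, as in \cite{cf:GK,cf:BGK1},
\begin{equation}
\label{eq:gammac}
\gamma_c(h):=\frac{\sum_{n,m}mK(n+m)e^{-n\tn(h)}}{\sum_{n,m}nK(n+m)e^{-n\tn(h)}}\,.
\end{equation}
Both functions are real analytic. One has $\tf_\gamma=\tn$ where $\gamma_c\le\gamma$, and $\tf_\gamma<\tn$ where $\gamma_c>\gamma$; the latter is the \emph{Cram\'er regime}. (In \cite[\S~1.6]{cf:GK} it is stated that $\gamma_c\equiv\infty$ for $\ga=1$. In fact \eqref{eq:K} makes $\gamma_c$ finite in this case too, see Lemma~\ref{th:gc}.) Every point of $\cC_\gamma$ is a zero of $\gamma_c-\gamma$. If $\gamma_c\equiv\gamma$ then $\cC_\gamma=\emptyset$, and otherwise every zero has finite order.

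By \cite[Theorem~1.5 and \S~3.2]{cf:GK}, a zero at which the sign changes is critical and a local maximum is not. Local minima were left undecided, with the expectation that they are critical. This is true with one family of exceptions.

\begin{theorem}
\label{th:which}
Let $h_0>0$ be a zero of $\gamma_c-\gamma$ of finite order $k$. Then $\tf_\gamma(\cdot)$ is analytic at $h_0$ if and only if one of the following holds:
\begin{enumerate}
\item $h_0$ is a local maximum of $\gamma_c(\cdot)$;
\item $h_0$ is a local minimum of $\gamma_c(\cdot)$, $\ga>1$, the number
\begin{equation}
\label{eq:q}
q:=\frac{k}{2(\ga_2-1)}
\end{equation}
is an integer, and $s\mapsto W(s^q)$, $s\ge0$, extends analytically to a neighborhood of $s=0$.
\end{enumerate}
Case (2) forces $\ga\notin\bbN$ and $q\ga\in\bbN$, and it forces $L(\cdot)$ to have a finite positive limit. It does occur, for a suitable $K(\cdot)$, for every rational $\ga\in(1,\infty)\setminus\bbN$ and every $\gamma>1$ with $\gamma(\ga-1)\neq1$.
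\end{theorem}

So all local minima are critical if $\ga$ is an integer or is irrational. The simplest exception has $\ga=3/2$ and $k=2$.

As for the order, \cite[Proposition~3.4]{cf:GK} shows that $\tf_\gamma'$ is continuous on $(0,\infty)$ and decides when $\tf''_\gamma$ jumps. The next theorem gives the exact singularity. As usual, $C^\omega$ means real analytic.

\begin{theorem}
\label{th:order}
Let $h_0>0$ be a zero of $\gamma_c-\gamma$ of finite order $k$.
\begin{enumerate}
\item There is a constant $C>0$ such that, as $h\to h_0$,
\begin{equation}
\label{eq:order}
\tn(h)-\tf_\gamma(h)=C\,W^*\Big((1+o(1))\,\frac{\gamma_c(h)-\gamma}{C}\Big)\,.
\end{equation}
If $\sum_nn^2K(n)=\infty$ then $C=\gamma/(1-e^{-h_0})$. Otherwise $C=\sigma^2/W''(0^+)$, with
\begin{equation}
\label{eq:sigma}
\sigma^2:=\frac{\sum_{n,m}(m-\gamma n)^2K(n+m)e^{-n\tn(h_0)}}{\sum_{n,m}nK(n+m)e^{-n\tn(h_0)}}\,.
\end{equation}
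\item For every $j\in\bbN\cup\{\infty,\omega\}$, the free energy is of class $C^j$ near $h_0$ if and only if $h\mapsto W^*(\gamma_c(h)-\gamma)$ is.
\end{enumerate}
\end{theorem}

Proposition~\ref{th:local} makes item (2) explicit in all cases. The main consequences are the following. For $\ga>1$, in the Cram\'er regime $\tn(h)-\tf_\gamma(h)$ is $|h-h_0|^\nu$ times a slowly varying function, where
\begin{equation}
\label{eq:nu}
\nu:=\frac{k\,\ga_2}{\ga_2-1}\,.
\end{equation}
At a change of sign, $\tf_\gamma$ is $C^j$ if and only if $W^*(\gep^k)=o(\gep^j)$ as $\gep\searrow0$. Hence it is $C^j$ for $j<\nu$ and it is not for $j>\nu$. With the loop exponent $1+\ga=2.15$ of \cite{cf:NG}, a simple zero gives $\nu=23/3$. For $\ga=1$, every transition in the localized regime is of infinite order.

\subsection{Outline of the approach and related work}
Since the weight of a loop depends only on $n+m$, the constraint in \eqref{eq:var} is a condition on a difference quotient of $W$. Near a zero of $\gamma_c-\gamma$, this turns \eqref{eq:var} into an analytic deformation of the Legendre transform of $W$. We show that such a deformation does not affect regularity.

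For Theorem~\ref{th:main}, we identify the zeros of $\gamma_c-\gamma$ with the zeros in $(0,1)$ of a bounded analytic function on the unit disc. They therefore satisfy the Blaschke condition \cite[Ch.~2]{cf:Duren}. This gives \eqref{eq:sum} up to a slowly varying factor. We remove the factor by showing that it is almost constant on the scales where the zeros are numerous. For the converse we perturb the law with $\gamma_c\equiv\gamma$ found in \cite[\S~3.4.2]{cf:GK}, and we put the zeros in place by a fixed point argument. The perturbation relies on a classical device: a Blaschke product with zeros on one radius becomes smooth on the closed disc after multiplication by a power of $1-x$.

The value of $\nu$ for $k=1$ is what the analogy with Bose-Einstein condensation drawn in \cite{cf:NG} suggests, and a related big-jump transition is analyzed in \cite{cf:GH} for one-dimensional pinning models. Prescribed sequences of first order transitions have been constructed, by different methods, for continuous potentials on the full shift \cite{cf:KQW}.

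\subsection{Open issues and perspectives}
When $\gamma(\ga-1)=1$, we do not determine which infinite sets satisfying \eqref{eq:sum} remain possible once a non-convergent $L(\cdot)$ is imposed in advance. Our method also relies on the form $K(n+m)$ of the loop weight, and we do not treat general bivariate weights.

\subsection{Organization of the paper}
Section~\ref{sec:gen} rewrites the variational problem and contains the proof of Proposition~\ref{th:alpha1}. In Section~\ref{sec:sing} we prove Theorem~\ref{th:order} and Theorem~\ref{th:which}, except for the existence of examples. Section~\ref{sec:count} is devoted to Theorem~\ref{th:main} and to these examples. Appendix~\ref{sec:A} lists what we need about regular variation. The letter $c$ denotes a positive constant that may change from line to line, and throughout
\[
\gd=\gd(h):=1-e^{-h}\,.
\]

\section{Generating functions and the variational problem}
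\label{sec:gen}

\subsection{Two generating functions}
The function $W$ is $C^1$ on $[0,\infty)$, with $W(0)=W'(0)=0$ and $W'(\infty)=1$. It is holomorphic for $\Re v>0$, and
\begin{equation}
W''(v)=\sum_{t\ge2}t(t-1)K(t)(1+v)^{-t-1}\,.
\end{equation}
So $W''$ is positive and decreasing on $(0,\infty)$, and $|W''(v)|\le W''(\Re v)$. Moreover $W''(0^+)<\infty$ if and only if $\sum_n n^2K(n)<\infty$. Summing a geometric progression gives
\[
\sum_{n=1}^{t-1}(1+u)^{-n}(1+v)^{n-t}=\frac{(1+v)^{1-t}-(1+u)^{1-t}}{u-v}\,,
\]
and hence, for $u,v\ge0$,
\begin{equation}
\label{eq:key}
1-\sum_{n,m}\frac{K(n+m)}{(1+u)^n(1+v)^m}=\int_0^1W'\big(su+(1-s)v\big)\dd s\,.
\end{equation}
For $u\neq v$ the right-hand side is $(W(u)-W(v))/(u-v)$.

The second generating function is built on the tails of $K(\cdot)$:
\begin{equation}
p_n:=\sum_{t>n}K(t)\quad(n\ge1)\,,\qquad r_n:=\sum_{i>n}p_i\quad(n\ge0)\,,\qquad P(x):=\sum_{n\ge1}p_nx^n\,.
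\end{equation}
By \eqref{eq:K}, $(p_n)$ is a strictly decreasing probability distribution on $\bbN$. Conversely, any such distribution gives a positive and correctly normalized $K(n)=p_{n-1}-p_n$. Note that $\sum_{n\ge0}r_nx^n=(1-P(x))/(1-x)$.

\begin{lemma}
\label{th:gc}
Let $\ga\ge1$ and $h>0$, and set $x=e^{-\tn(h)}$ and $u=e^{\tn(h)}-1$. Then $P(x)=e^{-h}$, $W(u)=\gd u$, and
\begin{equation}
\label{eq:gc2}
\gamma_c(h)=\frac{1-P(x)}{(1-x)P'(x)}=\frac{\gd}{(1+u)(W'(u)-\gd)}\in(1,\infty)\,.
\end{equation}
Moreover $\lim_{h\searrow0}1/\gamma_c(h)=\ga_2-1$.
\end{lemma}

\begin{proof}
The identity $P(x)=e^{-h}$ is the definition of $\tn(h)$. Since $\sum_mmK(n+m)=r_{n-1}$, the numerator in \eqref{eq:gammac} is $x(1-P(x))/(1-x)$. The denominator is $xP'(x)$. The ratio exceeds one because $P$ is strictly convex. With $v=0$, \eqref{eq:key} reads $1-P(1/(1+u))=W(u)/u$. This gives $W(u)=\gd u$ and, by differentiation, the second expression in \eqref{eq:gc2}. Thus $1/\gamma_c=(1+u)(uW'(u)/W(u)-1)$, and the limit follows from \eqref{eq:RV}.
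\end{proof}

In particular, $h\mapsto x$ is a decreasing analytic diffeomorphism from $(0,\infty)$ onto $(0,1)$.

\subsection{The variational problem}
\label{sec:varpb}
We recall the convexity argument of \cite[\S~3.1]{cf:GK}, in a form that covers $\ga=1$. Define $\tg=\tg(h)$ by $W'(e^{\tg}-1)=\gd$. By \eqref{eq:key}, the constraint in \eqref{eq:var} is saturated at $a=b=\tg$. As $\gamma\ge1$ and the constraint is symmetric, we may assume $a\ge b$ in \eqref{eq:var}, and then $b\le\tg$. Therefore
\begin{equation}
\label{eq:var2}
\tf_\gamma(h)=\min_{0\le b\le\tg}\big(A(h,b)+\gamma b\big)\,,
\end{equation}
where $a=A(h,b)\ge\tg$ is the value that saturates the constraint. The function $A$ is continuous, it is analytic for $b>0$, and $A(h,0)=\tn(h)$. Let $\bE$ denote the expectation under the probability $K(n+m)e^{h-A(h,b)n-bm}$ on $\bbN^2$. Implicit differentiation gives
\begin{equation}
\label{eq:Ader}
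\partial_bA=-\frac{\bE[m]}{\bE[n]}\,,\qquad \partial_b^2A=\frac{\bE[(m+n\,\partial_bA)^2]}{\bE[n]}>0\,.
\end{equation}
So $\partial_bA$ increases from $-\gamma_c(h)$ to $-1$ as $b$ goes from $0$ to $\tg$.

It follows that $\tf_1=2\tg$, and that $\tf_\gamma(h)=\tn(h)$ if and only if $\gamma_c(h)\le\gamma$. If $1<\gamma<\gamma_c(h)$, the minimizer is interior and nondegenerate, so it depends analytically on $h$. Hence $\cC_1=\emptyset$, and $\cC_\gamma$ is contained in the zero set of $\gamma_c-\gamma$.

\subsection{Proof of Proposition~\ref{th:alpha1}}
The formula for $\tf_1=2\tg$ has just been proved. Let $\ga=1$ and $u_h:=(W')^{-1}(\gd)$, so that $\tf_1(h)\sim2u_h$ as $h\searrow0$. Write $e^a=1+u_ha_1$ and $e^b=1+u_ha_2$. By \eqref{eq:key}, the constraint in \eqref{eq:var} becomes $J_h(a_1,a_2)\ge0$, where
\[
J_h(a_1,a_2):=\int_0^1\int_1^{sa_1+(1-s)a_2}\frac{W''(u_hy)}{W''(u_h)}\dd y\dd s\,.
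\]
Since $W''$ is regularly varying with index $-1$, $J_h$ converges pointwise on $(0,\infty)^2$ to the integral $J$ that appears in \eqref{eq:alpha1}. Both $J_h$ and $J$ are strictly increasing in each variable.

If $J(a_1,a_2)\ge0$ and $\gep>0$, then $J_h(a_1+\gep,a_2+\gep)>0$ for small $h$. This gives the upper bound in \eqref{eq:alpha1}. Conversely, the optimal pairs stay bounded as $h\searrow0$, because $\tf_\gamma\le(1+\gamma)\tg$. By monotonicity, each of their limit points $(a_1,a_2)$ satisfies $J(a_1+\gep,a_2+\gep)\ge0$ for every $\gep>0$. This gives the lower bound. \qed

\section{Analysis of the singularities in the localized regime}
\label{sec:sing}

In this section $h_0>0$ is a zero of $\gamma_c-\gamma$ of finite order $k$. We write
\[
\eta:=h-h_0\,,\qquad d(\eta):=\gamma_c(h_0+\eta)-\gamma\sim d_0\eta^k\,,\quad d_0\ne0\,.
\]

\subsection{A class of local problems}
Let $\phi(\eta,v,w)$ be real analytic near the origin of $\bbR^3$. We call $\phi$ \emph{admissible} if
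\begin{equation}
\label{eq:adm}
\phi(\eta,0,0)=0\,,\qquad\partial_v\phi(\eta,0,0)=-d(\eta)\,,\qquad\partial_w\phi(0)>0\,,
\end{equation}
and if, with the convention $1/\infty=0$,
\begin{equation}
\label{eq:C}
C:=\partial_w\phi(0)+\frac{\partial_v^2\phi(0)}{W''(0^+)}>0\,.
\end{equation}
Set $\phi_\eta(v):=\phi(\eta,v,W(v))$. Then $\phi_\eta(0)=0$ and $\phi'_\eta(0)=-d(\eta)$. By the chain rule,
\begin{equation}
\label{eq:phi2}
\phi_\eta''(v)/W''(v)\longrightarrow C\qquad\text{as }\eta\to0\text{ and }v\searrow0\,.
\end{equation}
Hence there is $v_0>0$ such that, for small $\eta$, $\phi_\eta$ is strictly convex on $[0,v_0]$. Its minimizer $v(\eta)$ on this interval tends to zero with $\eta$, and it is positive if and only if $d(\eta)>0$. We study
\[
\Delta(\eta):=-\phi_\eta(v(\eta))\ge0\,,
\]
which is analytic for small $\eta\neq0$.

The simplest admissible function is $\phi=w-d(\eta)v$, and it gives $\Delta(\eta)=W^*(d(\eta))$. The gPS model provides another one.

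\begin{lemma}
\label{th:red}
There is an admissible $\phi$ such that $\Delta(\eta)=\tn(h)-\tf_\gamma(h)$ for small $\eta$. Its constant $C$ is the one given in Theorem~\ref{th:order}.
\end{lemma}

\begin{proof}
Let $u_h:=e^{\tn(h)}-1$. Then $W(u_h)=\gd u_h$, and $W'(u_h)>\gd$ by strict convexity. So, for $(h,y)$ near $(h_0,0)$, the equation $W(u)-\gd u=y$ has a unique solution $u=U(h,y)$ near $u_{h_0}$, and $U$ is analytic. By \eqref{eq:key}, for small $v\ge0$,
\[
A(h,\log(1+v))=\log\big(1+U(h,W(v)-\gd v)\big)\,.
\]
Define
\[
\phi(\eta,v,w):=\log\big(1+U(h,w-\gd v)\big)+\gamma\log(1+v)-\tn(h)\,.
\]
By \eqref{eq:gc2}, the $y$-derivative of $\log(1+U(h,y))$ at $y=0$ is $\gamma_c(h)/\gd$. So \eqref{eq:adm} holds, with $\partial_w\phi(0)=\gamma/\gd(h_0)$. This is the value of $C$ when $W''(0^+)=\infty$. When $W''(0^+)<\infty$, we use \eqref{eq:Ader} and $\partial_bA(h_0,0^+)=-\gamma$ to get
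\[
CW''(0^+)=\phi_0''(0^+)=\partial_b^2A(h_0,0^+)=\sigma^2>0\,.
\]
Finally, the function minimized in \eqref{eq:var2} is convex in $b$, so the local minimum at $b=\log(1+v(\eta))$ is global.
\end{proof}

When $\ga>1$, define $q$ and $\nu$ by \eqref{eq:q} and \eqref{eq:nu}, so that $\nu=k+2q=2q\ga_2$. We say that $h_0$ is \emph{resonant} if
\begin{equation}
\label{eq:res}
k\text{ is even}\,,\qquad d_0>0\,,\qquad q\in\bbN\,,\qquad W(v)\sim g_0v^{\ga_2}\text{ as }v\searrow0\text{, for some }g_0>0\,.
\end{equation}

\begin{proposition}
\label{th:local}
Let $\phi$ be admissible. Then $\Delta(\eta)=CW^*\big((1+o(1))d(\eta)/C\big)$ as $\eta\to0$. If $h_0$ is a local maximum of $\gamma_c(\cdot)$, then $\Delta$ vanishes near the origin. Otherwise, near the origin:
\begin{enumerate}
\item if $\ga=1$, then $\Delta$ is $C^\infty$ but not analytic;
\item if $\ga>1$ and $h_0$ is not resonant, then $\Delta$ is not $C^\infty$, and for $j\in\bbN$ it is $C^j$ if and only if $W^*(\gep^k)=o(\gep^j)$ as $\gep\searrow0$;
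\item if $\ga>1$ and $h_0$ is resonant, then $\Delta$ is $C^{\nu-1}$, and for $j\in\{\nu,\nu+1,\ldots\}\cup\{\infty,\omega\}$ it is $C^j$ if and only if $\xi\mapsto W(\xi^{2q})$ is $C^j$ near $\xi=0$.
\end{enumerate}
\end{proposition}

None of these regularity criteria involves $\phi$. So Theorem~\ref{th:order} follows by applying the proposition twice, to the function of Lemma~\ref{th:red} and to $\phi=w-d(\eta)v$. The proposition is proved in the next two subsections.

\subsection{Size of the singularity and derivative bounds}
If $d(\eta)\le0$, then $\Delta(\eta)=0=W^*(d(\eta))$. We therefore consider values of $\eta$ with $d(\eta)>0$. Integrating \eqref{eq:phi2} once gives
\begin{equation}
\label{eq:veta}
C\,W'(v(\eta))\sim d(\eta)\,.
\end{equation}
Integrating twice shows that, for every $\gep\in(0,1)$ and small $\eta$ and $v$, the function $\phi_\eta(v)+d(\eta)v$ lies between $(1-\gep)CW(v)$ and $(1+\gep)CW(v)$. The three corresponding minimizers tend to zero with $\eta$. Hence, for small $\eta$,
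\[
CW^*\Big(\frac{d(\eta)}{(1+\gep)C}\Big)\le\Delta(\eta)\le CW^*\Big(\frac{d(\eta)}{(1-\gep)C}\Big)\,.
\]
This proves the first assertion of Proposition~\ref{th:local}.

Set $\rho(v):=vW''(v)/W'(v)$. It belongs to $(0,1]$, because $W''$ is decreasing.

\begin{lemma}
\label{th:der}
For every $j\ge0$ there is $c_j$ such that, for all small $\eta$ with $d(\eta)>0$,
\begin{equation}
\label{eq:der}
|\Delta^{(j)}(\eta)|\le c_j\,\frac{v\,W'(v)}{(\rho(v)|\eta|)^j}\,,\qquad\text{where }v=v(\eta)\,.
\end{equation}
\end{lemma}

\begin{proof}
Fix such a value $\eta_1$, and put $v_1=v(\eta_1)$ and $\rho_1=\rho(v_1)$. All constants below are independent of $\eta_1$. Consider complex $\eta$ and $v$ with $|\eta-\eta_1|<|\eta_1|/2$ and $|v-v_1|<v_1/2$. By regular variation, $|W''(v)|\le W''(v_1/2)\le cW''(v_1)$. It follows that $|W'(v)|\le cW'(v_1)$ and $|W(v)|\le cv_1W'(v_1)$. We also have $W''(v_1)\ge W''(1)$, so $v_1\le cW'(v_1)$. By \eqref{eq:veta}, $|d(\eta)|\le cW'(v_1)$. Together with \eqref{eq:adm}, these bounds give
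\begin{equation}
\label{eq:3bounds}
|\phi_\eta(v)|\le cv_1W'(v_1)\,,\qquad|\phi'_\eta(v)|\le cW'(v_1)\,,\qquad|\phi''_\eta(v)|\le cW''(v_1)\,.
\end{equation}
Since $\phi'_{\eta_1}(v_1)=0$, the Schwarz lemma yields $|\phi'_\eta(v_1)|\le cW'(v_1)|\eta-\eta_1|/|\eta_1|$. Combining this with the third bound in \eqref{eq:3bounds}, we see that
\[
H(\zeta,z):=\frac{\phi'_{\eta_1(1+\rho_1\zeta/2)}\big(v_1(1+z/2)\big)}{v_1W''(v_1)}
\]
is holomorphic and bounded by a constant on the unit bidisc. Moreover $H(0,0)=0$, and $\partial_zH(0,0)\ge C/4$ by \eqref{eq:phi2}.

By Cauchy's estimates, $|H(\zeta,z)-z\,\partial_zH(0,0)|\le c(|\zeta|+|z|^2)$ for $|\zeta|,|z|\le1/2$. Rouch\'e's theorem then provides constants $c',c''>0$ such that, for $|\zeta|<c'$, the function $H(\zeta,\cdot)$ has exactly one zero in $\{|z|<c''\}$. This zero is simple, hence holomorphic in $\zeta$. For small real $\zeta$ it corresponds to the minimizer $v(\eta)$. So $\Delta$ extends holomorphically to the disc $|\eta-\eta_1|<c'\rho_1|\eta_1|/2$, where it is bounded by $cv_1W'(v_1)$. One more application of Cauchy's estimates gives \eqref{eq:der}.
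\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:local}(1)]
For $\ga=1$, both $W'$ and $\rho$ are slowly varying at zero. By \eqref{eq:veta}, $|\eta|$ is comparable to $W'(v)^{1/k}$. So the right-hand side of \eqref{eq:der} is at most $v$ times a slowly varying function of $v$, and it tends to zero. Thus $\Delta$ is $C^\infty$, and all its derivatives vanish at the origin. It is positive on at least one side, so it is not analytic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:local}(2)]
For $\ga>1$ we have $\rho(v)\to\ga_2-1>0$, and $W^*$ is regularly varying with index $\nu/k$. Also, $W^*(W'(v))=vW'(v)-W(v)\sim(1-1/\ga_2)vW'(v)$. So, where $d(\eta)>0$, both $\Delta(\eta)$ and $v(\eta)W'(v(\eta))$ are comparable to $W^*(|\eta|^k)$. Then \eqref{eq:der} becomes
\[
|\Delta^{(j)}(\eta)|\le c\,W^*(|\eta|^k)\,|\eta|^{-j}\,.
\]
Hence $\Delta$ is $C^j$ whenever $W^*(\gep^k)=o(\gep^j)$, whether or not $h_0$ is resonant. In particular it is $C^j$ for every $j<\nu$, which also proves the first claim in (3).

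Conversely, suppose that $\Delta$ is $C^j$ and that $W^*(\gep^k)$ is not $o(\gep^j)$. The Taylor polynomial of $\Delta$ of degree $j$ is then nonzero, so $\Delta(\eta)\sim c\eta^n$ for some $n\in\bbN$. Since $\Delta\ge0$, the integer $n$ is even and $\Delta$ is positive on both sides of the origin. Hence $k$ is even and $d_0>0$. Comparing indices of regular variation gives $n=\nu$, so $q=(\nu-k)/2\in\bbN$, and $W^*(z)\sim cz^{\nu/k}$. By the monotone density theorem, $(W')^{-1}(z)=(W^*)'(z)\sim cz^{2q/k}$. Therefore $W(v)\sim g_0v^{\ga_2}$ for some $g_0>0$, and $h_0$ is resonant.

Finally, the condition $W^*(\gep^k)=o(\gep^j)$ fails for $j>\nu$. So $\Delta$ is not $C^\infty$ in the nonresonant case.
\end{proof}

\subsection{The resonant case}
Here $\nu\ge4$ is an even integer. The case $j=\infty$ follows from the finite ones. So we fix $j=\nu+\mu$ with $\mu\in\{0,1,\ldots\}$, or $j=\mu=\omega$; in the latter case $\omega+i$ means $\omega$.

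Let $D$ be the operator $(Df)(y)=yf'(y)$. Let $\cA_i$ be the class of functions $f$, smooth on a punctured neighborhood of $0$, such that $f,Df,\ldots,D^if$ extend to $C^\mu$ functions near $0$. Since $D$ is a derivation, an analytic function of finitely many elements of $\cA_i$ is again in $\cA_i$. If $f\in\cA_1$ then $Df(0)=0$, for otherwise $f$ would diverge logarithmically.

\begin{lemma}
\label{th:classes}
Let $f$ and $g$ be smooth on a punctured neighborhood of $0$.
\begin{enumerate}
\item If $f$ is continuous at $0$, then $y^\nu f(y)$ is $C^j$ near $0$ if and only if $f\in\cA_\nu$.
\item Let $\xi(y)=yz(y)$, with $z\in\cA_{\nu-1}$ and $z(0)>0$. Then $\xi$ is a local $C^{\mu+1}$ diffeomorphism. If moreover $g\circ\xi$ and $(Dg)\circ\xi$ belong to $\cA_{\nu-1}$, then $g\in\cA_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F(y)=y^\nu f(y)$. For $y\ne0$ and $0\le l\le\nu$,
\[
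F^{(l)}(y)=y^{\nu-l}(D+\nu-l+1)\cdots(D+\nu)f(y)\,.
\]
If $f\in\cA_\nu$, then $F^{(l)}(y)\to0$ as $y\to 0$ for $l<\nu$, and $F^{(\nu)}$ extends to a $C^\mu$ function. So $F$ is $C^j$. Conversely, if $F$ is $C^j$, its derivatives of order less than $\nu$ vanish at $0$. For $l<\nu$, the function
\[
\frac{F^{(l)}(y)}{y^{\nu-l}}=\frac1{(\nu-l-1)!}\int_0^1(1-s)^{\nu-l-1}F^{(\nu)}(sy)\dd s
\]
is then $C^\mu$, and so is $F^{(\nu)}$. By induction on $l$, $D^lf$ is $C^\mu$ for all $l\le\nu$.

(2) The derivative $\xi'=z+Dz$ is $C^\mu$ and equals $z(0)$ at the origin, which proves the first claim. For every smooth function $\psi$ we have
\[
(D\psi)\circ\xi=\frac{z}{z+Dz}\,D(\psi\circ\xi)\,,
\]
and the prefactor is in $\cA_{\nu-2}$. Starting from $l=1$, induction gives $(D^lg)\circ\xi\in\cA_{\nu-l}$ for $1\le l\le\nu$. Composing with $\xi^{-1}$ shows that $D^lg$ is $C^\mu$ for $0\le l\le\nu$.
\end{proof}

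\begin{proof}[Proof of Proposition~\ref{th:local}(3)]
For $\eta\neq0$ and $\xi\neq0$ set
\[
f(\eta):=\frac{\Delta(\eta)}{\eta^\nu}\,,\qquad g(\xi):=\frac{W(\xi^{2q})}{\xi^\nu}\,,\qquad z(\eta):=\frac{v(\eta)^{1/(2q)}}{|\eta|}\,,\qquad\xi(\eta):=\eta z(\eta)\,.
\]
By \eqref{eq:res}, $g(\xi)\to g_0$ as $\xi\to0$. By \eqref{eq:veta}, $z(\eta)\to z_0>0$, where $2qd_0=\nu Cg_0z_0^k$. The first assertion of the proposition shows that $f$ also has a limit at $0$. In view of Lemma~\ref{th:classes}(1), we must prove that $f\in\cA_\nu$ if and only if $g\in\cA_\nu$.

By \eqref{eq:adm} we can write $\phi=-d(\eta)v+w\phi^{(1)}(\eta,v,w)+v^2\phi^{(2)}(\eta,v)$, with $\phi^{(1)}$ and $\phi^{(2)}$ analytic. Hence
\[
\Psi(\eta,z,y):=-\eta^{-\nu}\phi\big(\eta,(\eta z)^{2q},(\eta z)^\nu y\big)=\frac{d(\eta)}{\eta^k}z^{2q}-z^\nu y\,\phi^{(1)}-\eta^{2q-k}z^{4q}\phi^{(2)}\,.
\]
Since $2q\ge k$, the function $\Psi$ is analytic near $\pi_0:=(0,z_0,g_0)$. If $2q>k$, then $\ga<2$ and $W''(0^+)=\infty$. If $2q=k$, then $4q=\nu$ and $W''(0^+)=2g_0$. In both cases \eqref{eq:C} gives $\Psi(0,z,g_0)=d_0z^{2q}-Cg_0z^\nu$. Consequently, at $\pi_0$,
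\begin{equation}
\label{eq:nondeg}
\partial_z\Psi=0\,,\qquad\partial_z^2\Psi\neq0\,,\qquad\partial_y\Psi=-z_0^\nu\,\partial_w\phi(0)\ne0\,.
\end{equation}

For fixed small $\eta\ne0$, the function $z\mapsto\Psi(\eta,z,g(\eta z))$ has a local maximum at $z(\eta)$, with value $f(\eta)$. Let $\pi(\eta):=(\eta,z(\eta),g(\xi(\eta)))$, which tends to $\pi_0$. Stationarity in $z$ and differentiation in $\eta$ give, at the point $\pi(\eta)$,
\[
z\,\partial_z\Psi+\partial_y\Psi\,Dg(\xi(\eta))=0\,,\qquad Df(\eta)=\eta\,\partial_\eta\Psi+\partial_y\Psi\,Dg(\xi(\eta))\,.
\]
Introduce the analytic maps
\[
\Theta_1(\eta,z,y):=\big(\eta,\ \Psi,\ \eta\,\partial_\eta\Psi-z\,\partial_z\Psi\big)\,,\qquad\Theta_2(\eta,z,y):=\Big(\eta z,\ y,\ -\frac{z\,\partial_z\Psi}{\partial_y\Psi}\Big)\,.
\]
The identities above say that
\begin{equation}
\label{eq:Theta}
\Theta_1(\pi(\eta))=\big(\eta,f(\eta),Df(\eta)\big)\,,\qquad\Theta_2(\pi(\eta))=\big(\xi,g(\xi),Dg(\xi)\big)\Big|_{\xi=\xi(\eta)}\,.
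\end{equation}
At $\pi_0$ the Jacobian determinants are $z_0\,\partial_y\Psi\,\partial_z^2\Psi$ and $z_0^2\,\partial_z^2\Psi/\partial_y\Psi$. By \eqref{eq:nondeg}, both maps are local analytic diffeomorphisms.

Suppose that $f\in\cA_\nu$. The components of $\pi(\eta)=\Theta_1^{-1}(\eta,f,Df)$ are in $\cA_{\nu-1}$, and hence so are those of $\Theta_2(\pi(\eta))$. Thus $z$, $g\circ\xi$ and $(Dg)\circ\xi$ belong to $\cA_{\nu-1}$, and Lemma~\ref{th:classes}(2) gives $g\in\cA_\nu$.

Suppose now that $g\in\cA_\nu$. Since $Dg(0)=0$, we may define, for small $\xi$,
\[
\big(\tilde\eta(\xi),\tilde z(\xi),g(\xi)\big):=\Theta_2^{-1}\big(\xi,g(\xi),Dg(\xi)\big)\,.
\]
These components are in $\cA_{\nu-1}$, and $\tilde\eta(\xi)=\xi/\tilde z(\xi)$. So $\tilde\eta$ is a local diffeomorphism. By \eqref{eq:Theta} we have $\tilde\eta(\xi(\eta))=\eta$, so $\tilde\eta$ is the inverse of $\xi(\cdot)$. By \eqref{eq:Theta} again, $f\circ\tilde\eta$ and $(Df)\circ\tilde\eta$ are components of $\Theta_1\circ\Theta_2^{-1}(\xi,g,Dg)$, and hence they belong to $\cA_{\nu-1}$. Lemma~\ref{th:classes}(2) gives $f\in\cA_\nu$.
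\end{proof}

\subsection{Which zeros are critical: proof of Theorem~\ref{th:which}}
By Lemma~\ref{th:red} and Proposition~\ref{th:local}, $\tf_\gamma$ is analytic at $h_0$ in exactly two situations. Either $h_0$ is a local maximum, or $\ga>1$, $h_0$ is resonant and $W(\xi^{2q})$ is analytic at $\xi=0$. An even analytic function of $\xi$ is an analytic function of $s=\xi^2$, so the second situation implies (2). Conversely, (2) implies that $W$ is asymptotic to a multiple of a power of $v$. By regular variation the exponent is $\ga_2$, so $h_0$ is resonant, and $W(\xi^{2q})$ is analytic.

Assume now (2). Then $W(v)$ is a convergent power series in $v^{1/q}$ for small $v\ge 0$. By \eqref{eq:Wj}, the derivatives of $W$ of high order are unbounded near $0$, so the series contains a non-integer power of $v$. Let $a$ be the smallest non-integer exponent that occurs. For large $i$, term by term differentiation gives $|W^{(i)}(v)|\sim cv^{a-i}$. Comparing with \eqref{eq:Wj}, we find that $a=\ga$ and that $L(\cdot)$ has a finite positive limit. In particular $\ga\notin\bbN$ and $q\ga\in\bbN$.

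The examples claimed in the theorem are constructed in \S~\ref{sec:ex}. \qed

\section{Counting the transitions}
\label{sec:count}

In this section $\gamma>1$ is fixed. By \eqref{eq:gc2}, with $x=e^{-\tn(h)}$,
\begin{equation}
\label{eq:E}
\frac{\gamma}{\gamma_c(h)}-1=\frac{E(x)}{1-P(x)}\,,\qquad\text{where }E(x):=\gamma(1-x)P'(x)-(1-P(x))\,.
\end{equation}
So the zeros of $\gamma_c-\gamma$ correspond, with their orders, to the zeros of $E$ in $(0,1)$. We have $E\equiv0$ if and only if $P$ equals
\[
P_\circ(x):=1-(1-x)^{1/\gamma}\,,
\]
the generating function of the Sibuya distribution \cite{cf:Sib}. The corresponding inter-arrival law has exponent $\ga=1+1/\gamma$. It is
\[
K_\circ(n)=\frac{\Gamma(n-\ga)}{\Gamma(-\ga)\,n!}\,,
\]
the example of \cite[\S~3.4.2]{cf:GK}. In the next statement, zeros are repeated according to their order, and sequences may be empty.

\begin{theorem}
\label{th:zeros}
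Let $\ga\ge1$ and $\gamma>1$.
\begin{enumerate}
\item Assume $\gamma(\ga-1)\ne1$. For every law with exponent $\ga$, the function $\gamma_c-\gamma$ has finitely many zeros. Conversely, take any finite sequence of positive numbers and any law $K^*$ with exponent $\ga$. There is a law $K$, with $K(n)/K^*(n)$ constant for large $n$, for which this sequence is the sequence of zeros of $\gamma_c-\gamma$.
\item Assume $\gamma(\ga-1)=1$. For every law $K\neq K_\circ$ with exponent $\ga$, the zeros $h_i$ of $\gamma_c-\gamma$ satisfy $\sum_ih_i^\gamma<\infty$. Conversely, every finite or infinite sequence of positive numbers with $\sum_ih_i^\gamma<\infty$ is the sequence of zeros of $\gamma_c-\gamma$ for some law with $K(n)\sim cn^{-1-\ga}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:main} is an immediate consequence. Indeed, $\cC_\gamma$ is contained in the set of zeros, and it is empty if $K=K_\circ$. Moreover, by Theorem~\ref{th:which}, it coincides with the set of zeros when these are all simple.

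\subsection{Upper bounds on the number of zeros}
The function $E$ is holomorphic in the unit disc. If $E\not\equiv0$, its zeros in $(0,1)$ can therefore accumulate only at $x=1$, that is, at $h=0$. If $\gamma(\ga-1)\ne1$, Lemma~\ref{th:gc} shows that $\gamma_c(0^+)\neq\gamma$, so there are finitely many zeros. This is the first half of (1).

Now let $\gamma(\ga-1)=1$ and $K\ne K_\circ$. We may assume that there are infinitely many zeros. Write the zeros of $E$ in $(0,1)$ as $1-t_i$, with $t_1\ge t_2\ge\cdots$. We have
\[
(1-x)P'(x)=p_1+\sum_{n\ge1}\big(p_{n+1}-nK(n+1)\big)x^n\,,
\]
and these coefficients are absolutely summable. So $E$ is bounded in the unit disc. By the theory of Blaschke products \cite[Ch.~2]{cf:Duren}, $\sum_it_i<\infty$, and $|E|$ is at most $\sup|E|$ times the modulus of the Blaschke product built on any subfamily of its zeros. Let
\[
T(t):=\sum_{i:\,t_i\le t}t_i\,.
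\]
For $t\in(0,1)$ we obtain
\begin{equation}
\label{eq:Esmall}
|E(1-t)|\le c\prod_{i:\,t_i\le t}\frac{t-t_i}{t+t_i-tt_i}\le c\prod_{i:\,t_i\le t}\Big(1-\frac{t_i}t\Big)\le c\,e^{-T(t)/t}\,.
\end{equation}

Set $R(t):=1-P(1-t)$ and $\Lambda(t):=R(t)^\gamma/t$. Then $R(t)\ge t$, $\Lambda(1)=1$ and $\gd(h_i)^\gamma=t_i\Lambda(t_i)$. The logarithmic derivative of $\Lambda$ is
\[
\lambda(t):=\frac{t\Lambda'(t)}{\Lambda(t)}=\frac{E(1-t)}{R(t)}\,.
\]
It is continuous on $(0,1]$. By \eqref{eq:E} and Lemma~\ref{th:gc}, it tends to zero as $t\searrow0$.

Take $t$ so small that $T(t)<1$. If $t\le s\le T(t)^2$, then $T(s)\ge T(t)\ge\sqrt s$, and \eqref{eq:Esmall} gives $|\lambda(s)|\le cs^{-1}\exp(-s^{-1/2})$. For the remaining values of $s$ we use that $\lambda$ is bounded, and that $|\lambda|\le1/4$ near zero. Hence
\[
\log\Lambda(t)\le\int_t^1|\lambda(s)|\frac{\dd s}s\le c\int_0^1\frac{e^{-1/\sqrt s}}{s^2}\dd s+\int_{T(t)^2}^1|\lambda(s)|\frac{\dd s}s\le c+\frac12\log\frac1{T(t)}\,.
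\]
That is, $\Lambda(t)\le cT(t)^{-1/2}$. Let $T_i:=\sum_{l\ge i}t_l$, so that $T_i\le T(t_i)$. For large $i$,
\[
\gd(h_i)^\gamma=t_i\Lambda(t_i)\le c\,\frac{T_i-T_{i+1}}{\sqrt{T_i}}\le2c\Big(\sqrt{T_i}-\sqrt{T_{i+1}}\Big)\,.
\]
The right-hand side is summable and $\gd(h_i)\sim h_i$. This proves the first half of (2).

\subsection{Prescribing the zeros when $\gamma(\ga-1)=1$}
Let $(h_i)$ satisfy $\sum_ih_i^\gamma<\infty$, and put $\gd_i:=\gd(h_i)$. The set
\[
\cQ:=\prod_i\big[(\gd_i/2)^\gamma,(2\gd_i)^\gamma\big]
\]
is a compact convex subset of $\ell^1$. For $\underline t\in\cQ$ and $\Re w>0$ define
\[
B(w):=\prod_i\frac{w-t_i}{w+t_i}\,,\qquad G(w):=\int_0^ws^4B(s)\dd s\,,
\]
where the integral is along a segment. Each factor of $B$ differs from $1$ by at most $2t_i/|w|$. So the product converges locally uniformly, and uniformly in $\underline t$. The function $B$ is real on $(0,\infty)$, it satisfies $|B|\le1$, and its zeros are exactly the $t_i$. For a small $\gep\in(0,1)$, set
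\begin{equation}
\label{eq:R}
R(w):=w^{1/\gamma}\big(1-\gep G(1)+\gep G(w)\big)\,,\qquad P(x):=1-R(1-x)\,.
\end{equation}

We first check that $P$ comes from an inter-arrival law. If $|1-w|<1$ then $\Re w>|w|^2/2$. Cauchy's estimates in the half-plane therefore give $|B^{(l)}(w)|\le l!\,2^l|w|^{-2l}$ on this disc. It follows that $|G^{(l)}(w)|\le c|w|^{6-2l}$ for $l=1,2,3$, and that $|G(w)|\le|w|^5/5$. So $w^{1/\gamma}G(w)$ and its first three derivatives are bounded on the disc, uniformly in $\underline t$. The Taylor coefficients of this function in $x=1-w$ are thus $O(n^{-3})$, uniformly in $\underline t$.

Let $p_n$ be the Taylor coefficients of $P$. They tend to zero, and we have $P(0)=0$ and $P(1^-)=1$. For $n\ge2$,
\[
K(n):=p_{n-1}-p_n=(1-\gep G(1))K_\circ(n)+O(\gep n^{-3})\,.
\]
Now $K_\circ$ is positive, $K_\circ(n)\sim cn^{-1-\ga}$, and $1+\ga<3$. So we can fix $\gep$, independently of $\underline t$, such that $K$ is positive. Then $K$ is an inter-arrival law with $K(n)\sim cn^{-1-\ga}$. For this law,
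\begin{equation}
\label{eq:EB}
E(1-w)=\gamma wR'(w)-R(w)=\gep\gamma\,w^{5+1/\gamma}B(w)\,.
\end{equation}

It remains to choose $\underline t$. The function $R$ increases strictly from $0$ to $1$ on $[0,1]$, and $R(w)/w^{1/\gamma}\in[1/2,2]$ on $(0,1]$. So the map $\underline t\mapsto(R^{-1}(\gd_i))_i$ sends $\cQ$ into itself. It is continuous, because $R$ depends continuously on $\underline t$, uniformly on $[0,1]$, and because on $\cQ$ the $\ell^1$ topology is that of coordinatewise convergence. By Schauder's theorem it has a fixed point. At the fixed point, $t_i\in(0,1)$ and $P(1-t_i)=e^{-h_i}$ for all $i$. By \eqref{eq:EB}, the zeros of $\gamma_c-\gamma$ are then exactly the $h_i$, with the required orders. This completes the proof of (2).

\subsection{Prescribing the zeros when $\gamma(\ga-1)\neq1$}
We work with the sequence $(r_n)$ and the hazard rates $\theta_n:=p_{n+1}/r_n$, $n\ge0$. They are related by $r_0=1$ and $r_{n+1}=(1-\theta_n)r_n$. Dividing \eqref{eq:E} by $1-x$ gives
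\begin{equation}
\label{eq:en}
\frac{E(x)}{1-x}=\sum_{n\ge0}e_nx^n\,,\qquad e_n:=\gamma(n+1)(r_n-r_{n+1})-r_n=r_n\big(\gamma(n+1)\theta_n-1\big)\,.
\end{equation}
In particular, $K_\circ$ has hazard rates $1/(\gamma(n+1))$. Note also that, for $n\ge1$,
\begin{equation}
\label{eq:mono}
p_{n+1}<p_n\quad\Longleftrightarrow\quad\theta_n<\frac{\theta_{n-1}}{1-\theta_{n-1}}\,.
\end{equation}
Let $h_1,\ldots,h_l$ be the distinct prescribed zeros, let $k_1,\ldots,k_l$ be their orders, and put $J:=k_1+\cdots+k_l$.

\smallskip
\noindent\emph{Step 1: a law close to $K_\circ$ with the right tail.}
By Karamata's theorem, the hazard rates $\theta^*_n$ of $K^*$ satisfy $(n+1)\theta_n^*\to\ga-1$. Take $n_0>J$ so large that $\gamma(n+1)\theta_n^*-1$ has the sign of $\gamma(\ga-1)-1$ for all $n\ge n_0$. Define
\[
\theta_n:=\frac1{\gamma(n+1)}\quad\text{for }n<n_0\,,\qquad\theta_n:=\min\Big(\theta_n^*,\frac1{\gamma n_0}\Big)\quad\text{for }n\ge n_0\,.
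\]
The inequality on the right of \eqref{eq:mono} holds for $n\le n_0$, because $\theta_n\le\theta_{n-1}$ there. It holds for $n>n_0$ because it holds for $(\theta^*_n)$ and for constant sequences, and it is preserved by taking minima. Since $\theta_n=\theta_n^*$ for large $n$, the ratio $r_n/r_n^*$ is eventually constant. So these rates define an inter-arrival law that is eventually proportional to $K^*$.

For this law, $e_n=0$ if $n<n_0$. All the $e_n$ with $n\ge n_0$ are nonzero and have the same sign, and $|e_n|\le\gamma(n+1)$. Hence
\[
V(x):=\sum_{n\ge n_0}e_nx^n
\]
tends to zero as $n_0\to\infty$, locally uniformly in the unit disc. Moreover $V^{(J)}$ has no zero in $(0,1)$. If $J=0$ we are done, so assume $J\ge1$.

\smallskip
\noindent\emph{Step 2: creating the zeros.}
Choose disjoint compact intervals $I_1,\ldots,I_l\subset(0,1)$, with $P_\circ^{-1}(e^{-h_i})$ in the interior of $I_i$. For $\underline x\in I:=I_1\times\cdots\times I_l$, let $Q(x)=\sum_{n<J}Q_nx^n$ be the unique polynomial such that $Q+V$ vanishes at each $x_i$ to order at least $k_i$. Its coefficients depend continuously on $\underline x$. They tend to zero as $n_0\to\infty$, uniformly on $I$. Since $(Q+V)^{(J)}=V^{(J)}$ does not vanish in $(0,1)$, Rolle's theorem shows that $Q+V$ has at most $J$ zeros there, counted with their orders. So its zeros in $(0,1)$ are exactly the $x_i$, with orders $k_i$.

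Set $\tilde r_n:=r_n$ for $n\ge J$. Define $\tilde r_{J-1},\ldots,\tilde r_0$ successively by
\[
\big(\gamma(n+1)-1\big)\tilde r_n=\gamma(n+1)\tilde r_{n+1}+Q_n\,.
\]
For $Q=0$ this recursion returns $r_{J-1},\ldots,r_0$. The numbers $r_0,\ldots,r_{J+1}$ are those of $K_\circ$, whatever $n_0$ is. So, for large $n_0$ and all $\underline x\in I$, we have $\tilde r_0>0$, and $(\tilde r_{n-1}-\tilde r_n)/\tilde r_0$, $n\ge1$, is a strictly decreasing probability distribution. Let $P_{\underline x}$ be its generating function. The corresponding inter-arrival law is eventually proportional to $K^*$. By \eqref{eq:en}, it satisfies
\[
E(x)=\frac{1-x}{\tilde r_0}\big(Q(x)+V(x)\big)\,.
\]

\smallskip
\noindent\emph{Step 3: placing the zeros.}
As $n_0\to\infty$, each coefficient of $P_{\underline x}$ converges to that of $P_\circ$, uniformly in $\underline x$. So $P_{\underline x}\to P_\circ$ uniformly on compact subsets of $[0,1)$, uniformly in $\underline x$. For large $n_0$, the continuous map $\underline x\mapsto(P_{\underline x}^{-1}(e^{-h_i}))_{i\le l}$ therefore sends $I$ into itself. By Brouwer's theorem it has a fixed point. For the corresponding law, the zeros of $\gamma_c-\gamma$ are exactly the $h_i$, with orders $k_i$. This proves (1), and completes the proof of Theorem~\ref{th:zeros}. \qed

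\subsection{Local minima that are not critical}
\label{sec:ex}
We finish the proof of Theorem~\ref{th:which}. Let $\ga>1$ be rational and not an integer, and let $\gamma>1$ satisfy $\gamma(\ga-1)\neq1$. Choose $q\in\bbN$ with $q\ga\in\bbN$. Then $k:=2q(\ga_2-1)$ is a positive even integer.

Fix $h_0>0$, and apply Theorem~\ref{th:zeros}(1) with $K^*(n)$ proportional to $|\Gamma(n-\ga)|/n!$. We prescribe a zero of order $k$ at $h_0$. If $\gamma_c(0^+)<\gamma$, we also prescribe a simple zero at $h_0/2$; recall that $\gamma_c(0^+)$ depends only on $\ga$. In either case $h_0$ is a local minimum of $\gamma_c(\cdot)$.

For the resulting law, $\sum_tK(t)x^t$ is a polynomial plus a multiple of $(1-x)^\ga$. Substituting $x=1/(1+v)$ in \eqref{eq:W} shows that $W(v)=W_1(v)+v^\ga W_2(v)$, with $W_1$ and $W_2$ analytic at $0$. Thus $W(s^q)$ extends analytically to $s=0$, and $h_0\notin\cC_\gamma$. \qed

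\appendix

\section{Regularly varying functions}
\label{sec:A}

We use the following standard facts from \cite[Ch.~1]{cf:BGT}: the uniform convergence theorem, Karamata's theorem on integrals and tails, the monotone density theorem, and the regular variation of inverse functions. We also use Karamata's Abelian theorem, in this form. If $c_t\ge0$ and $\sum_{t\le n}c_t\sim n^\kappa\ell(n)$, with $\kappa\ge0$ and $\ell$ slowly varying, then $\sum_tc_t(1+v)^{-t}\sim\Gamma(1+\kappa)v^{-\kappa}\ell(1/v)$ as $v\searrow0$.

Applied to the derivatives of \eqref{eq:W}, the Abelian theorem gives, for every integer $i>\ga$,
\begin{equation}
\label{eq:Wj}
|W^{(i)}(v)|\sim\Gamma(i-\ga)L(1/v)\,v^{\ga-i}\qquad\text{as }v\searrow0\,.
\end{equation}
For $\ga\ge2$ the partial sums of $t(t-1)K(t)$ are slowly varying, and hence so is $W''$. In all cases, then, $W''$ is regularly varying at zero with index $\ga_2-2$. Since $W(0)=W'(0)=0$, Karamata's theorem shows that $W'$ and $W$ are regularly varying with indices $\ga_2-1$ and $\ga_2$, and that
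\begin{equation}
\label{eq:RV}
\lim_{v\searrow0}\frac{vW''(v)}{W'(v)}=\ga_2-1\,,\qquad\lim_{v\searrow0}\frac{vW'(v)}{W(v)}=\ga_2\,.
\end{equation}
This includes the case $\ga=1$, by \cite[Proposition~1.5.9b]{cf:BGT}.

Finally, $(W^*)'=(W')^{-1}$ on $(0,1)$. So for $\ga>1$ the function $W^*$ is regularly varying at $0^+$ with index $\ga_2/(\ga_2-1)$. For $\ga=1$ it vanishes at $0^+$ faster than every power.

\end{document}
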